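\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\pdfoutput=1
\hideLIPIcs
\nolinenumbers

\usepackage[basic]{complexity}
\usepackage{booktabs}

\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\Delta x}
\newcommand{\dy}{\Delta y}
\newcommand{\cK}{\mathcal{K}}

\title{Reconfiguration of unit squares: $\PSPACE$-hardness in a parallelogram}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}

\maketitle

\begin{abstract}
We consider axis-aligned unit squares that translate inside a polygon, and ask whether a start configuration can be turned into a target configuration without collisions.
In an axis-aligned rectangle, this is a generalized 15-puzzle and can be decided in polynomial time.

We show that the problem is $\PSPACE$-complete in a \emph{parallelogram}, for unlabeled and for labeled squares, even if the directions of its sides are fixed in advance.
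Hardness was known for polygons with holes [Solovey and Halperin, Int.\ J.\ Robotics Res.\ 2016] and for simple polygons [Abrahamsen et al., SoCG 2025].
In both cases the logic of the instance is built into the boundary.
Our workspace is described by two integers, and the logic is stored in a dense packing from which some squares have been left out.
It follows that the warehouseman's problem of Hopcroft, Schwartz and Sharir is $\PSPACE$-complete for translates of one fixed convex quadrilateral in a rectangle without obstacles.
\end{abstract}

\section{Introduction}

A \emph{configuration} of a set of objects is a placement of the objects in a workspace such that their interiors are pairwise disjoint.
A \emph{reconfiguration} is a continuous motion through configurations.
The basic question of multi-robot motion planning is whether two given configurations are joined by a reconfiguration.
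In the \emph{labeled} version each object has its own target, while in the \emph{unlabeled} version the objects are interchangeable.
Hopcroft, Schwartz and Sharir~\cite{HSS} proved in 1984 that the question is $\PSPACE$-hard for rectangles of many different sizes in a rectangular box, which they called the warehouseman's problem.
Their stated aim was to find out how simple the geometry of a hard system can be.

Later work has simplified either the objects or the workspace; see \cref{tab:results}.
Hearn and Demaine~\cite{HD} kept the box and reduced the objects to dominoes in two orientations.
When all objects are axis-aligned unit squares, the box becomes easy: after rounding coordinates down, what remains is pebble motion on a grid~\cite{KMS}.
The hardness proofs for unit squares therefore use complicated workspaces.
Those of Solovey and Halperin~\cite{SH} and Brunner et al.~\cite{Brunner} have holes.
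Abrahamsen, Buchin, Buchin, Kleist, L\"offler, Schlipf, Schulz and Stade~\cite{A+} removed the holes, building on a construction of Abrahamsen and Stade~\cite{AS} for packing.
More recent papers treat squares that may only make a bounded number of moves~\cite{HLOP}, and separation conditions that make the problem easy for disks~\cite{FFG}.

\begin{table}[htb]
\centering
\caption{Reconfiguration of translating objects.}
\label{tab:results}
\begin{tabular}{@{}lllll@{}}
\toprule
\textbf{Source} & \textbf{Labeled} & \textbf{Complexity} & \textbf{Objects} & \textbf{Workspace}\\
\midrule
\cite{HSS} & yes & $\PSPACE$-hard & rectangles, many sizes & rectangle\\
\cite{HD} & yes & $\PSPACE$-hard & $1\times2$ and $2\times1$ & rectangle\\
this paper & yes/no & $\PSPACE$-complete & one fixed shape & rectangle\\
\midrule
\cite{Brunner,SH} & yes/no & $\PSPACE$-hard & unit squares & polygon with holes\\
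\cite{A+} & yes/no & $\PSPACE$-complete & unit squares & simple polygon\\
this paper & yes/no & $\PSPACE$-complete & unit squares & parallelogram\\
\cite{KMS} & yes/no & $\P$ & unit squares & axis-aligned rectangle\\
\bottomrule
\end{tabular}
\end{table}

The simple polygon of~\cite{A+} is still a drawing of a Boolean formula.
Information travels through its interior along rows and \emph{pyramids} of squares, but each variable and each clause is evaluated in a pocket of the boundary.
The pockets also keep the squares in place.
One might therefore expect the problem to become tractable when the workspace is convex, or at least when it has few corners.

\subparagraph{Our contribution.}
We show that neither restriction helps, and that the two together do not help either.

\begin{restatable}{theorem}{Main}\label{thm:main}
Unlabeled reconfiguration of axis-aligned unit squares in a parallelogram is $\PSPACE$-complete.
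This holds even if the sides have slopes $2/5$ and $10^{-6}$ and all input coordinates are polynomially bounded multiples of a fixed rational number.
\end{restatable}

The squares in our instances never trade places, so labels make no difference.

\begin{restatable}{corollary}{Labeled}\label{cor:labeled}
Labeled reconfiguration of axis-aligned unit squares in a parallelogram is $\PSPACE$-complete, under the same restrictions.
\end{restatable}

Thus the problem is polynomial in one kind of parallelogram, the axis-aligned rectangle, and as hard as it can be in another.
We know of no earlier hardness result for the reconfiguration of unit squares in convex polygons, or in polygons with a bounded number of corners.
(The polygons of~\cite{A+} are orthogonal. Ours cannot be, since a convex orthogonal polygon is a rectangle.)
As the slopes are fixed, a single linear map turns all of our workspaces into boxes.
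This brings us back to the setting of~\cite{HSS}, now with only one kind of object.

\begin{restatable}{corollary}{Box}\label{cor:box}
There is a fixed parallelogram $Q$ such that labeled and unlabeled reconfiguration of translates of $Q$ in an axis-aligned rectangle are $\PSPACE$-complete.
\end{restatable}

We borrow two geometric ideas from~\cite{A+,AS}.
A raised square lifts a pyramid that widens whenever it meets a misaligned row, and squares can be controlled by counting reference points that they must cover.
What is new is the way signals are carried and combined.
They bounce between two straight walls, and they interact in rows from which one square is missing.

\subparagraph{Organization of the paper.}
\Cref{sec:ncl} recalls the problem we reduce from.
\Cref{sec:squares} contains the construction and its verification, and \cref{sec:discussion} lists some questions that remain.

\section{Reconfiguration of constraint graphs}\label{sec:ncl}

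We reduce from \textsc{Nondeterministic Constraint Logic} (NCL).
A \emph{constraint graph} is a cubic graph $(V,E)$ without loops whose edges are red or blue.
Each vertex is an \emph{OR} vertex, with three blue edges, or an \emph{AND} vertex, with one blue and two red edges.
An orientation is \emph{feasible} if every vertex has an incoming blue edge or two incoming red edges.
Two feasible orientations are \emph{connected} if single edge reversals lead from one to the other through feasible orientations.

\begin{theorem}[Hearn and Demaine~\cite{HD,HDbook}]\label{thm:ncl}
It is $\PSPACE$-complete to decide whether two given feasible orientations of a constraint graph are connected.
\end{theorem}

As in~\cite{A+}, we express feasibility by clauses.
A \emph{literal} is a pair $(e,v)$ of an edge and one of its endpoints, and it is true if $e$ points to $v$.
We write $L(G)$ for the set of true literals of an orientation $G$.
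Every vertex $v$ has a first and a second \emph{clause}.
If $v$ is an AND vertex with blue edge $e$ and red edges $f,g$, these are $\{(e,v),(f,v)\}$ and $\{(e,v),(g,v)\}$.
If $v$ is an OR vertex, both consist of the three literals at $v$.
An orientation $G$ is feasible if and only if $L(G)$ meets every clause.

Call a set of literals \emph{admissible} if it meets every clause and contains at most one literal of each edge.
The following lemma extracts edge reversals from a continuous motion.

\begin{lemma}\label{lem:partial}
Let $\Pi_t$, $t\in[0,1]$, be admissible sets such that each $t$ has a neighborhood in which $\Pi_{t'}\subseteq\Pi_t$.
If $\Pi_0=L(G)$ and $\Pi_1=L(G')$, then $G$ and $G'$ are connected.
\end{lemma}

\begin{proof}
The orientations $G''$ with $\Pi_t\subseteq L(G'')$ exist and are feasible.
They are connected to each other, since we can reverse the edges without a literal in $\Pi_t$ one at a time.
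Hence $\Pi_t$ determines a connected component of feasible orientations.
If $\Pi_{t'}\subseteq\Pi_t$, the two sets determine the same component.
So the component is a locally constant function of $t$, and therefore constant.
\end{proof}

\section{Unit squares in a parallelogram}\label{sec:squares}

Fix a constraint graph $(V,E)$, and let
\[
w=100\,(|V|+|E|)\ge 500,\qquad \ell=3w-2,\qquad \tau=10^{-6},\qquad \eps=\tfrac{15}{2}\tau .
\]

We begin with an informal account.
The workspace is a long slanted corridor, filled with nearly horizontal rows of squares.
Each row starts about $5/2$ to the right of the row below, so the squares form a brick pattern.
When row $j$ slides to the right, its last square rides up the lower wall of the corridor and lifts a pyramid.
The left side of this pyramid meets the upper wall in row $j+w$, and the wall pushes that row to the right.
In this way $w$ wires run along the corridor, one for each residue class of rows modulo $w$.
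The two ends of the corridor are placed so that each wire is slightly too long and has to be interrupted somewhere.

Our only means of design is to omit one square from selected rows.
Such a \emph{short} row interrupts its own wire.
Moreover, if its two neighbors are aligned with each other, the short row can line up with both, and pyramids then cross it without widening.
A pyramid that crosses three such rows just misses the left end of row $j+w$.
So the state of one wire can decide whether another wire is interrupted.

\subsection{Reference positions}\label{sec:reference}

The rows are numbered $0,\dots,H$, and each is \emph{full} or \emph{short}.
The number $H$ and the set of short rows are specified in \cref{sec:schematics}.
A full row $j$ consists of the squares $(j,u)$ with $u=0,1,\dots,\ell$.
A short row $j$ consists of the squares $(j,u)$ with $u=\frac12,\frac32,\dots,\ell-\frac12$.
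We write the center of the square $(j,u)$ as
\[
(x,y)=\bigl(\tfrac52 j+u+\eps a,\ \ j+3\tau b\bigr),
\]
and call $a=a(j,u)$ its \emph{shift} and $b=b(j,u)$ its \emph{lift}.
The \emph{reference position} of the square has shift $j$ and lift $j+u/3$.
We measure the deviation from it by
\[
\alpha=a-j,\qquad \beta=b-j-u/3,\qquad\text{or by}\qquad \dx=\eps\alpha,\qquad \dy=3\tau\beta .
\]

Let $(x^*,y^*)$ be the center of the square $(H,\ell)$ when it has shift $H-1$ and lift $H-1+w$, and define
\[
F=\bigl\{(x,y):\ 0\le x-\tfrac52y\le \ell-\eps w,\ \ 0\le y-\tau x\le y^*-\tau x^*\bigr\}.
\]
The workspace $P$ is obtained by relaxing the first two inequalities by $\frac74$ and the last two by $\frac{1+\tau}2$.
It is a parallelogram with slopes $2/5$ and $\tau$, and a unit square lies in $P$ if and only if its center lies in $F$.
For the square $(j,u)$, the first three inequalities read
\begin{align}
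u+\eps(a-b)&\ge0, \tag{W1}\label{W1}\\
\ell-u+\eps(b-a-w)&\ge0, \tag{W2}\label{W2}\\
j\,(1-\tfrac52\tau)+\tau\,(3b-u-\eps a)&\ge0. \tag{W3}\label{W3}
\end{align}
The point reflection $(x,y)\mapsto(x^*-x,y^*-y)$ maps $F$ to itself.
We call it the \emph{mirror}. It acts by
\begin{gather*}
(j,u,a,b)\mapsto(H-j,\ \ell-u,\ H-1-a,\ H-1+w-b),\\
(\alpha,\beta)\mapsto(-1-\alpha,\ -\tfrac13-\beta).
\end{gather*}
It exchanges \eqref{W1} with \eqref{W2}, and \eqref{W3} with the fourth inequality, which we call (W4).
We also record that
\begin{equation}\label{eq:height}
y-\tau x=\kappa j+\dy-\tau\dx,\qquad\text{where }\kappa=1+\tfrac{\tau}{2}-\tau\eps>1 .
\end{equation}

A configuration is \emph{tame} if each square $(j,u)$ satisfies the following bounds.
\begin{description}
\item[(T1)] $|\dx|\le0.01$ if row $j$ is full, and $|\dx|\le0.51$ if it is short.
\item[(T2)] $|\dy|\le0.82$. Furthermore, $\dy\ge-0.01$ if $\ell-u\ge30$, and $\dy\le0.01$ if $u\ge30$.
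\end{description}
It is \emph{almost tame} if these bounds hold after relaxing each of them by $0.01$.

\subsection{Schematics of the construction}\label{sec:schematics}

For $0\le r<w$, we write $[k,r]$ for the row $kw+r$, and say that it has \emph{period} $k$ and \emph{class} $r$.
The classes are divided into blocks of $100$ consecutive classes.
There is one block for each vertex, followed by one block for each edge.
The \emph{offset} of a class $r$ is $r\bmod100$.
There are four kinds of classes.
\begin{itemize}
\item In every block, offset $0$ is an \emph{anchor class}.
\item In a vertex block, the offsets $10,20,30,40$ are the \emph{clause classes} of the first clause of the vertex, and $50,60,70,80$ are those of the second clause.
\item In an edge block, offset $10$ is the \emph{edge class}.
\item All other classes are \emph{filler classes}.
\end{itemize}

The short rows are introduced in stages $1,\dots,i^*$, where stage $i$ has period $k=4i$.
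The stages come in three groups, in the following order.
\begin{enumerate}
\item \emph{Flattening.}
For each filler class $r$, in increasing order, there is a stage with the single short row $[k,r]$.

\item \emph{Tests.}
For each edge, we order its two literals arbitrarily and add one stage for each, in this order.
Let $R$ be the class of the edge.
The test of the literal $(e,v)$ has three short rows.
Its \emph{main row} is $[k,R]$ for the first literal and $[k,R-1]$ for the second.
Its \emph{auxiliary rows} are $[k,q]$ and $[k+1,p]$, where $p<q$ are classes in the block of $v$.
They have offsets $5$ and $45$ if the literal belongs only to the first clause of $v$, offsets $45$ and $85$ if it belongs only to the second, and offsets $5$ and $85$ if it belongs to both.
The \emph{range} of the test is the set of classes $r$ with $p<r<q$.

\item \emph{Release.}
For each anchor class and each edge class $r$, there is a stage with the single short row $[k,r]$.
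\end{enumerate}
Finally, we put $H=(4i^*+4)w+1$.
There are $O(w)$ stages, and hence $O(w^3)$ squares.
Note that clause classes contain no short rows.
The following properties are immediate from the construction.
\begin{description}
\item[(S1)] The rows $j<2w$ and $j>H-2w$ are full. Two short rows are at least $3$ apart, and any $2w$ consecutive rows contain at most three short rows.
\item[(S2)] There are three short rows strictly between $[k,r]$ and $[k+1,r]$ if and only if $r$ is in the range of a test of period $k$. They are then the rows of that test.
\item[(S3)] A clause class is in the range of a test if and only if the tested literal belongs to the clause. No range contains a class of an edge block or a class of offset $0$ or $1$.
\end{description}

\subsection{Pyramids and wires}\label{sec:wires}

Throughout this subsection we consider an almost tame configuration.
We say that two squares \emph{overlap horizontally} if the $x$-coordinates of their centers differ by less than $1$.
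The squares $(j,u)$ and $(j+1,u')$ are \emph{linked} if $|u-u'-\frac52|\le\frac12$.
This means that $u-u'\in\{2,3\}$ if both rows are full, and that $u-u'=\frac52$ otherwise.

\begin{lemma}\label{lem:order}
In each row, the shift is nondecreasing in $u$.
If two squares in consecutive rows overlap horizontally, then the lift of the upper one is at least that of the lower one.
Linked squares overlap horizontally.
\end{lemma}

\begin{proof}
Consider two squares with $|u-u'|\le5$.
Both have $u\ge30$ or both have $\ell-u\ge30$, so their values of $\dy$ differ by at most $0.85$.

Hence the $y$-coordinates of $(j,u)$ and $(j,u+1)$ differ by less than $1$, and their $x$-coordinates must differ by at least $1$.
The signed difference of the $x$-coordinates is $1+\eps(a(j,u+1)-a(j,u))$, and it is at least $1-1.04>-1$.
So it is at least $1$, which is the first claim.

If $(j,u)$ and $(j+1,u')$ overlap horizontally, then $|u-u'|\le5$, so the signed difference $1+3\tau(b(j+1,u')-b(j,u))$ of their $y$-coordinates is positive.
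As the squares do not collide, it is at least $1$.
Finally, the $x$-coordinates of linked squares differ by at most $0.54+\eps$.
\end{proof}

The next lemma describes the pyramid that a square supports.

\begin{lemma}\label{lem:pyramid}
Let $(j,u)$ and $(j+m,u')$ be squares in full rows, where $m\ge0$, and let $s$ be the number of short rows between them.
If $2m+s\le u-u'\le3m-s$, then $b(j+m,u')\ge b(j,u)$.
\end{lemma}

\begin{proof}
We follow links downwards from $(j+m,u')$.
Each of the $s$ short rows is crossed by two links, which together increase the second index by $5$.
Each of the other $m-2s$ steps increases it by $2$ or $3$, as we please.
The total can thus be any integer from $2m+s$ to $3m-s$.
All intermediate indices lie between $u'$ and $u$, so the squares exist, and \cref{lem:order} applies to every step.
\end{proof}

For a full row $j$, let $\lambda_j=a(j,0)$ and $\rho_j=a(j,\ell)$.
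These are the smallest and the largest shift in the row.
By \eqref{W1} and \eqref{W2},
\begin{equation}\label{eq:ends}
\lambda_j\ge b(j,0)\qquad\text{and}\qquad b(j,\ell)\ge\rho_j+w .
\end{equation}

\begin{lemma}\label{lem:wire}
The following hold.
\begin{enumerate}
\item Let $j$ and $j+m$ be full rows. If $w<m\le w+101$, or if $m=w$ and at most two short rows lie between them, then $\lambda_{j+m}\ge\rho_j+w$.
\item We have $b(0,u)\ge u/3$ for all $u$. Moreover, $\lambda_j\ge j$ for $j<2w$, and $\rho_j\le j-1$ for $j>H-2w$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases of the first claim, $2m+s\le3w-2\le3m-s$, since $s\le3$ by (S1).
\Cref{lem:pyramid} gives $b(j+m,0)\ge b(j,\ell)$, and we apply \eqref{eq:ends}.

By \eqref{eq:ends} and \eqref{W3}, we have $\lambda_0\ge b(0,0)\ge\eps\lambda_0/3$, so $\lambda_0\ge0$.
All shifts in row $0$ are then nonnegative, and \eqref{W3} gives $b(0,u)\ge u/3$.
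For $j<w$, \cref{lem:pyramid} yields $\lambda_j\ge b(j,0)\ge b(0,3j)\ge j$.
The first claim extends this to $j<2w$.
The bound on $\rho_j$ is the mirror image.
\end{proof}

It is convenient to subtract the growth of $w$ per period.
We write $\lambda[k,r]=\lambda_{[k,r]}-kw$ and $\rho[k,r]=\rho_{[k,r]}-kw$.
Then $\lambda[k,r]\le\rho[k,r]$, and by \cref{lem:wire} and (S2), full rows satisfy
\begin{align}
\rho[k,r]&\le\lambda[k+1,r] &&\text{unless $r$ is in the range of a test of period $k$,}\label{eq:same}\\
\rho[k,r]&\le\lambda[k+1,r+1], \label{eq:next}\\
\lambda[0,r]&\ge r, \label{eq:first}\\
\rho[k,r]&\le r-1 &&\text{if $[k,r]$ is the last row of class $r$.}\label{eq:last}
\end{align}
In particular, \eqref{eq:same} cannot hold all the way along a class.
This is the sense in which each wire must be interrupted.

\subsection{The anchors}\label{sec:anchors}

The workspace has no pockets, and there is room for an additional square in every short row.
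We must therefore show that the packing does not fall apart.
This is the purpose of the anchor classes.

\begin{lemma}\label{lem:tame}
Every almost tame configuration is tame.
Consequently, a reconfiguration that starts in a tame configuration is tame at all times.
\end{lemma}

\begin{proof}
The second statement follows from the first, because the set of times at which the configuration is tame is then both closed and open.
We prove the first statement in four steps.

\emph{Step 1: shifts in full rows.}
Let $c$ be an anchor class, and let $k_0$ be the period of the first test.
The rows $[k,c]$ with $k\le k_0$ are full, since the release comes later.
The rows $[k,c+1]$ with $k>k_0$ are full, since the flattening comes earlier.
By (S3), we can apply \eqref{eq:same} along both parts of this sequence, and \eqref{eq:next} where they meet.
The resulting chain of inequalities starts at a value of at least $c$ by \eqref{eq:first}, and ends at a value of at most $c$ by \eqref{eq:last}.
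So equality holds throughout.
This shows that for every multiple $z$ of $100$ with $0\le z<H$, one of the rows $z$ and $z+1$ is full and has $\lambda=\rho=z$.

Now let $j$ be a full row.
If $j\ge2w$, choose such a $z$ in $[j-w-101,\ j-w-2]$. \Cref{lem:wire} gives $\lambda_j\ge z+w\ge j-101$.
If $j\le H-2w$, choose $z$ in $[j+w+1,\ j+w+100]$. The lemma gives $\rho_j\le z-w\le j+100$.
The remaining cases are covered by its second part.
Hence
\begin{equation}\label{eq:alpha}
-101\le\alpha\le100\qquad\text{in all full rows,}
\end{equation}
which implies (T1) for these rows.
The inequalities \eqref{eq:alpha}, property (S1) and the conclusions of \cref{lem:order,lem:pyramid} are invariant under the mirror, and the mirror image of the bound $b(0,u)\ge u/3$ holds by the same proof.
The remaining steps use only these facts and the walls.
It thus suffices to prove the lower bounds on $\dx$ and $\dy$.

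\emph{Step 2: lifts away from the right end.}
Let $(j,u)$ be a square in a full row with $d=\ell-u\ge25$.
We claim that $\beta\ge-103$.
Put $m_0=\lceil d/3\rceil+1\le w+1$.

Suppose that $j\le m_0$.
Then the rows $0,\dots,j$ are full, and we have $2j\le d$ and $3j\le d+5$.
\Cref{lem:pyramid} applies with $\bar u=\min(\ell,u+3j)$ and gives
\[
b(j,u)\ge b(0,\bar u)\ge \bar u/3\ge j+u/3-2 .
\]
Otherwise, choose $m\in\{m_0,m_0+1\}$ such that row $j-m$ is full.
At most three short rows lie in between, and $d/3+1\le m\le d/3+8/3$.
Therefore $2m+3\le d\le3m-3$, and \cref{lem:pyramid} together with \eqref{eq:ends} and \eqref{eq:alpha} gives
\[
b(j,u)\ge b(j-m,\ell)\ge j-m-101+w\ge j+u/3-103 .
\]
This proves the claim.
A square in a short row with $d\ge30$ is linked to a square below it to which the claim applies, and the reference lifts of the two differ by $1/6$.
So every square with $d\ge30$ has $\beta\ge-104$, and thus $\dy\ge-0.01$.

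\emph{Step 3: shifts in short rows.}
For the first square of a short row, \eqref{W1} and Step 2 give $\dx\ge-\frac12+\eps(\beta+\frac16)\ge-0.51$.
By \cref{lem:order}, the same bound holds in the whole row.

\emph{Step 4: lifts near the right end.}
Consider a square with $d<30$.
Every square with $d>2$ outside row $0$ is linked to a square below it.
We follow such links until we reach row $0$ or a square with $d\le2$.
This takes at most $15$ steps, and the reference lift drops by at most $1/3$ in each.
So the value of $\beta$ at the first square is at least that at the last square minus $5$.

If the last square is in row $0$, it has $\beta\ge0$.
Otherwise, \eqref{W2} and $u/3<w$ give $\eps\beta\ge-d+\dx$ for it.
In a full row we have $d\le2$ and $\dx\ge-0.01$, and in a short row we have $d\le\frac32$ and $\dx\ge-0.51$.
In both cases $\dy=\frac25\eps\beta\ge-0.804$.
Hence the first square has $\dy\ge-0.804-15\tau\ge-0.82$.
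\end{proof}

\subsection{The edge gadget}\label{sec:edge}

Consider a tame configuration $X$.
A short row $t$ is \emph{blocked} if $\rho_{t-1}<\lambda_{t+1}$, and \emph{clear} otherwise.
We let $\Pi(X)$ be the set of literals whose tests have a clear main row.
These are the literals that $X$ claims to be true.

\begin{lemma}\label{lem:edge}
The set $\Pi(X)$ contains at most one literal of each edge.
\end{lemma}

\begin{proof}
Let the edge have class $R$ and main rows $[k,R]$ and $[k',R-1]$, where $k<k'$, and suppose that both are clear.
By (S3), inequality \eqref{eq:same} holds for any two successive full rows of a class in this block.

Class $R$ has no short row before period $k$, so $\rho[k-1,R]\ge R$ by \eqref{eq:first}.
Using \eqref{eq:next}, the first clear row, and \eqref{eq:next} again, we obtain
\[
R\le\rho[k-1,R]\le\lambda[k,R+1]\le\rho[k,R-1]\le\lambda[k+1,R].
\]
The rows of class $R$ in the periods $k+1,\dots,k'$ are full, so $\lambda[k',R]\ge R$.
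As the second main row is clear, $\rho[k',R-2]\ge R$.
But class $R-2$ has no short row after the flattening, so \eqref{eq:same} and \eqref{eq:last} give $\rho[k',R-2]\le R-3$, a contradiction.
\end{proof}

\subsection{The clause gadget}\label{sec:clause}

A pyramid that crosses a blocked row has to widen, with one exception.
The short row has a gap, and the gap may be placed exactly where the side of the pyramid passes.
The next lemma shows that this can happen in only one place at a time.

\begin{lemma}\label{lem:gap}
Let $t$ be a blocked row in a tame configuration.
Then $b(t+1,u)\ge b(t-1,u+6)$ for all but at most one $u\in\{0,\dots,\ell-6\}$.
\end{lemma}

\begin{proof}
Choose $\mu$ with $\rho_{t-1}<\mu<\lambda_{t+1}$, and consider the numbers $z_i=\frac52t+i+\eps\mu$ for $i\in\mathbb Z$.
We choose $\mu$ so that no $z_i$ is the $x$-coordinate of a vertical side of a square in row~$t$.
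Then the projection of each square of row $t$ to the $x$-axis contains exactly one $z_i$, and it does so in its interior.
By \cref{lem:order}, different squares contain different ones.
By (T1), we have $\eps|\mu-t|\le0.02$, and only the indices $i\in\{0,\dots,\ell\}$ can occur.
Since the row has $\ell$ squares, all but one of $z_0,\dots,z_\ell$ are covered.

The left side of the square $(t-1,u+6)$ has $x$-coordinate $\frac52t+u+3+\eps a$, where $a<\mu$ is its shift.
The right side of the square $(t+1,u)$ has $x$-coordinate $\frac52t+u+3+\eps a'$, where $a'>\mu$ is its shift.
Also, $\eps(a'-a)<1$.
So $z_{u+3}$ lies in the interior of both projections.
If it is covered by a square of row $t$, then that square overlaps both of them horizontally, and we apply \cref{lem:order} twice.
\end{proof}

This exception is the reason for having four classes per clause.

\begin{lemma}\label{lem:clause}
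The set $\Pi(X)$ meets every clause.
\end{lemma}

\begin{proof}
Suppose that the main rows of all literals of some clause are blocked.
Consider one of these tests, with period $k$ and main row $t$, and let $r$ be one of the four classes of the clause.
Put $j=[k,r]$ and $j'=j+w$.
One auxiliary row lies between $j$ and $t-1$, and the other lies between $t+1$ and $j'$.
Let $u=3(j'-t-1)-1$.
Then $\ell-(u+6)=3(t-1-j)-1$, so \cref{lem:pyramid} with $s=1$ gives
\[
b(j',0)\ge b(t+1,u)\qquad\text{and}\qquad b(t-1,u+6)\ge b(j,\ell).
\]
Unless $u$ is the exception in \cref{lem:gap}, we get $b(j',0)\ge b(j,\ell)$, and hence $\rho[k,r]\le\lambda[k+1,r]$ by \eqref{eq:ends}.

The four classes give four different values of $u$, so each test produces an exception for at most one of them.
The clause has at most three literals.
Hence one of its classes $r$ has no exception at any of these tests.
All rows of class $r$ are full, and by (S3) and \eqref{eq:same}, the inequality $\rho[k,r]\le\lambda[k+1,r]$ holds for every $k$.
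This contradicts \eqref{eq:first} and \eqref{eq:last}.
\end{proof}

\subsection{Configurations for feasible orientations}\label{sec:intended}

We now describe the intended motions.
They take place in convex sets of configurations, one for each set $T$ of literals.
Call a short row \emph{$T$-aligned} if it is one of the three rows of the test of a literal in $T$.
For every other short row $j$, we add an \emph{extra link} from each square $(j,u)$ to the square $(j+1,u-\frac72)$, if the latter exists.
Let $\cK(T)$ be the set of placements with the following properties.
\begin{description}
\item[(K1)] All squares of row $j$ have the same shift $a_j$, and $a_j$ is nondecreasing in $j$. If row $j$ is short, then $a_j=a_{j-1}$. If it is $T$-aligned, then also $a_{j+1}=a_j$.
\item[(K2)] Every square has $|\alpha|\le200$ and $|\beta|\le200$.
\item[(K3)] The lift does not decrease when we go up along a link or an extra link.
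\item[(K4)] We have $a_0=0$ and $a_H=H-1$. For all full rows $j$ and all $u$,
\[
b(j,0)\le a_j,\qquad b(j,\ell)\ge a_j+w,\qquad b(0,u)\ge \tfrac u3,\qquad b(H,u)\le H+\tfrac{u-1}3 .
\]
\end{description}

\begin{lemma}\label{lem:convex}
The set $\cK(T)$ is convex, and each of its elements is a tame configuration in~$P$.
\end{lemma}

\begin{proof}
All conditions are linear.
By (K2), we have $|\dx|,|\dy|\le0.002$, so (T1) and (T2) hold.

We first check the walls.
The left side of \eqref{W1} equals $u(1-\eps/3)+\eps(\alpha-\beta)$, which is positive for $u\ge\frac12$.
By \eqref{eq:height}, inequality \eqref{W3} holds for $j\ge1$.
By the mirror, \eqref{W2} holds for $u\le\ell-\frac12$, and (W4) holds for $j<H$.
The four remaining cases are exactly the inequalities in (K4).

Next, consider two squares that overlap horizontally.
They are in different rows by (K1).
If the rows are not consecutive, the $y$-coordinates differ by more than $1$ by \eqref{eq:height}.
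So let the squares be $(j,u)$ and $(j+1,u')$.
The difference of their $x$-coordinates is $u'-u+\frac52+\delta$, where $\delta=\eps(a_{j+1}-a_j)\in[0,0.01]$.
If both rows are full, the squares are linked.
Otherwise $u'-u+\frac52$ is an integer.
Either it is $0$ and the squares are linked, or it is $-1$ and $\delta>0$.
In the latter case, (K1) shows that row $j$ is short and not $T$-aligned, so the squares are joined by an extra link.
In all cases, (K3) says that their $y$-coordinates differ by at least $1$.
\end{proof}

\begin{lemma}\label{lem:exists}
Let $G$ be a feasible orientation, and let $T\subseteq L(G)$ meet every clause.
We can compute in polynomial time a configuration $X\in\cK(T)\cap\cK(L(G))$ with $\Pi(X)=L(G)$, in which all shifts and lifts are multiples of $1/6$.
\end{lemma}

\begin{proof}
\emph{Shifts.}
For each clause, choose a literal of it in $T$, and let $k$ be the period of its test.
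We call the rows $[k+1,r]$ for the four classes $r$ of the clause \emph{lowered}.
For each edge whose first literal is true in $G$, with main row $[k,R]$, we call the row $[k-1,R-1]$ \emph{raised}.
Short, lowered and raised rows are \emph{special}.
Two special rows are at least $3$ apart.
We define
\[
a_j=\begin{cases}
j & \text{if } j<w,\\
a_{j-1} & \text{if row $j$ is short or lowered},\\
a_{j+1} & \text{if row $j$ is raised},\\
a_{j-w}+w & \text{otherwise}.
\end{cases}
\]
By induction, the sequence is nondecreasing on the rows that are not special, and each special row copies one of its two neighbors.
So the whole sequence is nondecreasing.
It follows that for every full row $j\ge w$,
\begin{equation}\label{eq:growth}
a_j=a_{j-w-1}+w\ \text{ if row $j$ is lowered},\qquad a_j\ge a_{j-w}+w\ \text{ otherwise}.
\end{equation}

Call $a_{[k,r]}-kw$ the \emph{value} of class $r$ in period $k$.
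It is initially $r$, and it changes only at special rows.
We follow the values through the stages.

After the flattening, the value of a filler class is the largest non-filler class below it.
From then on, the classes with offsets $4,5,6$ in a vertex block have a common value that never changes, and the same holds for the offsets $44,45,46$ and $84,85,86$.
Hence every auxiliary row $j$ has $a_{j-1}=a_{j+1}$.

For an edge class $R$, the classes $R-2,R-1,R,R+1$ have the values $R-10,R-10,R,R$ after the flattening.
If the first literal is true, the raised row changes the value of class $R-1$ to $R$.
Then the neighbors of the first main row have the values $R$ and $R$, while those of the second have the values $R-10$ and $R$.
If the first literal is false, the neighbors of the first main row have the values $R-10$ and $R$, and the value of class $R$ drops to $R-10$.
Then both neighbors of the second main row have the value $R-10$.
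In summary, a main row $t$ has $a_{t-1}=a_{t+1}$ if and only if its literal is true.
So (K1) holds for $L(G)$ and for $T$, and we will have $\Pi(X)=L(G)$.

After the second test of the edge, class $R-1$ has the value $R-10$ in either case.
Every clause class $r$ drops to $r-10$ at its lowered row.
In the release, every edge class $R$ gets the value $R-10$, and every anchor class drops by $20$ or $90$.
Thus each class $r$ ends with a value of at most $r-1$, and class $1$ ends with the value $0$.
Altogether,
\begin{equation}\label{eq:range}
j-100\le a_j\le j+1\ \text{ for all $j$},\qquad a_j\le j-1\ \text{ for $j\ge H-w$},\qquad a_H=H-1 .
\end{equation}

\emph{Lifts.}
Direct all links and all extra links for $T$ upwards.
Let the \emph{rank} of the square $(j,u)$ be $j+u/3$ in a full row and $j+u/3-1/6$ in a short row.
A link between full rows increases the rank by $0$ or $1/3$.
A link into a short row preserves the rank, and so does an extra link.
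A link out of a short row increases the rank by $1/3$.
So the rank never decreases along a path, and it grows by $1/3$ whenever the path crosses a $T$-aligned row.

We give each square $(0,u)$ the \emph{demand} $u/3$, and each square $(j,\ell)$ the demand $a_j+w$. (The square $(0,\ell)$ has both.)
The lift of a square is defined as the maximum of its rank minus $150$ and the demands of all squares from which it can be reached, including itself.
Then (K3) and the two lower bounds in (K4) hold.
By \eqref{eq:range}, a demand exceeds the rank of its square by at most $5/3$, so (K2) holds too.
It remains to check the two upper bounds in (K4).

Consider a square $(j',0)$, which has rank $j'$.
We have $j'-150\le a_{j'}$.
A demand $u/3$ from row $0$ that reaches the square is at most $\min(j',w)\le a_{j'}$.
If the demand of $(j,\ell)$ reaches it, then $j+w-\frac23\le j'$, so $j\le j'-w$.
If row $j'$ is lowered, we even have $j\le j'-w-1$.
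Indeed, by (S2) and (S3), a path from row $j'-w$ would cross three $T$-aligned rows and gain rank $1>\frac23$.
In either case, \eqref{eq:growth} and monotonicity give $a_j+w\le a_{j'}$.

Finally, consider a square $(H,u)$.
We need its lift to be at most its rank minus $1/3$, a number that exceeds $H-1$.
The demands $u/3$ from row $0$ are smaller than $w$.
If $j<H-w$, the demand of $(j,\ell)$ is at most $a_{H-w}+w\le H-1$.
If $j\ge H-w$, it is at most $j-1+w$, which is the rank of $(j,\ell)$ minus $1/3$.
As ranks do not decrease along paths, the bound follows.

Hence $X\in\cK(T)$.
Since (K1) also holds for $L(G)$, and every extra link for $L(G)$ is an extra link for $T$, we have $X\in\cK(L(G))$ as well.
\end{proof}

\subsection{Verification}\label{sec:verification}

For a feasible orientation $G$, let $X_G$ be the configuration that \cref{lem:exists} gives for $T=L(G)$.
Our reduction maps an NCL instance $(G,G')$ to the parallelogram $P$ with start configuration $X_G$ and target configuration $X_{G'}$.

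\begin{lemma}\label{lem:dir1}
If $G$ and $G'$ are connected, then there is a labeled reconfiguration from $X_G$ to $X_{G'}$.
\end{lemma}

\begin{proof}
We may assume that $G$ and $G'$ differ in one edge $e$.
A clause contains at most one literal of $e$, and that literal is false in one of the two orientations.
Hence $T=L(G)\cap L(G')$ meets every clause.
By \cref{lem:exists}, there are configurations $Y\in\cK(T)\cap\cK(L(G))$ and $Y'\in\cK(T)\cap\cK(L(G'))$.
We move linearly from $X_G$ to $Y$, then to $Y'$, and then to $X_{G'}$.
These three segments lie in $\cK(L(G))$, $\cK(T)$ and $\cK(L(G'))$, respectively, so they are reconfigurations by \cref{lem:convex}.
\end{proof}

\begin{lemma}\label{lem:dir2}
If there is an unlabeled reconfiguration from $X_G$ to $X_{G'}$, then $G$ and $G'$ are connected.
\end{lemma}

\begin{proof}
Let $X_t$, $t\in[0,1]$, be the reconfiguration, where the squares keep the names they have in $X_0=X_G$.
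Every $X_t$ is tame by \cref{lem:tame}.
By \eqref{eq:height} and (T2), no square can end at a target position of another row, and by \cref{lem:order} the order within each row is preserved.
So $X_1=X_{G'}$ also as labeled configurations.

The sets $\Pi(X_t)$ are admissible by \cref{lem:edge,lem:clause}.
Being blocked is a strict inequality between continuous functions of $t$, so $\Pi(X_{t'})\subseteq\Pi(X_t)$ for $t'$ close to $t$.
Since $\Pi(X_0)=L(G)$ and $\Pi(X_1)=L(G')$, the claim follows from \cref{lem:partial}.
\end{proof}

\begin{lemma}\label{lem:containment}
Labeled and unlabeled reconfiguration of unit squares in a convex polygon are in $\PSPACE$.
\end{lemma}

\begin{proof}
For each pair of squares, choose one of the four linear inequalities that separate them horizontally or vertically.
Together with the walls, these inequalities define a closed convex polyhedron with a description of polynomial size.
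The set of configurations is the union of these finitely many polyhedra.
Thus two configurations are joined by a reconfiguration if and only if they are joined by a sequence of polyhedra in which consecutive ones intersect.
We can guess such a sequence one polyhedron at a time and test each intersection by linear programming.
In the unlabeled version, we first guess the assignment of squares to targets.
Savitch's theorem~\cite{Savitch} completes the proof.
\end{proof}

The reduction runs in polynomial time.
As $\tau$ and $\eps$ are fixed, the corners of $P$ and the centers in $X_G$ and $X_{G'}$ have coordinates of size $O(w^2)$ with a fixed common denominator.
Combining \cref{thm:ncl} with \cref{lem:dir1,lem:dir2,lem:containment}, we obtain our main result.

\Main*

\Cref{lem:dir1} produces a labeled reconfiguration, while \cref{lem:dir2} only assumes an unlabeled one.
So the same instances settle the labeled version.

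\Labeled*

The linear map $(x,y)\mapsto(2x-5y,\ 10^6y-x)$ sends every parallelogram with slopes $2/5$ and $10^{-6}$ to an axis-aligned rectangle, and its inverse does the converse.
It sends the unit square to the parallelogram $Q$ spanned by $(2,-1)$ and $(-5,10^6)$, and it preserves translations and disjointness.

\Box*

\section{Discussion}\label{sec:discussion}

We have shown that four straight walls suffice to make the reconfiguration of unit squares $\PSPACE$-complete.
Taking the product of $P$ with a unit cube gives the same result for unit cubes in a parallelepiped, in every dimension above two.

In the construction of~\cite{A+}, pyramids are designed to cross rows without interacting with them, and the logic takes place at the boundary.
Here the roles are reversed.
The long walls treat all rows alike and merely pass signals on, and the logic takes place where a pyramid crosses a short row.
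Confinement also works differently.
Our configurations are not perfect in the sense of~\cite{A+}, since the short rows have room for more squares.
They stay intact because the anchors transmit pressure from one end of the corridor to the other.
We have made no attempt to optimize the constants.

Several cases remain unresolved by our argument.
It relies on two parallel walls, so it says nothing about triangles.
Our parallelograms are long and thin, with a width that grows with the instance.
It would be interesting to know whether the problem is still hard in a corridor of constant width, or in scaled copies of one fixed polygon.
The most appealing example of the latter kind is a square rotated by $45^\circ$.

\end{document}
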